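\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Solutions with prescribed zeros]{An elementary construction of solutions
of $f''+Af=0$ with prescribed zeros in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ohn proved that if $\Lambda$ is a separated sequence in the unit disc with upper
uniform density less than one, then some non-trivial solution of $f''+Af=0$, with $A$
analytic and $(1-|z|^2)^2|A(z)|$ bounded, vanishes on $\Lambda$. We give a short
self-contained proof, in which $f'/f$ is written down as a single series and no
interpolation theorem is used. The resulting solution has no zeros outside $\Lambda$.
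The converse part of Gr\"ohn's theorem is also proved directly, with a smaller bound
for the density.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal{H}(\D)$ for the space of functions analytic in the unit disc $\D$, and
$H^\infty_2$ for the subspace on which
$\nm{A}_{H^\infty_2}=\sup_{z\in\D}(1-|z|^2)^2|A(z)|$ is finite. We ask where a
non-trivial solution of
\begin{equation}\label{eq:de}
  f''+Af=0
\end{equation}
can vanish when $A\in H^\infty_2$.

The zeros of such a solution are simple. Nehari \cite{N} showed that there is at most
one if $\nm{A}_{H^\infty_2}\le1$, Hille \cite{Hi} showed that this constant cannot be
increased, and Schwarz \cite{Sch} showed that the zeros are always separated in the
hyperbolic metric. Whether they must satisfy the Blaschke condition
$\sum_n(1-|z_n|)<\infty$ was asked in \cite[pp.~61--62]{He}. Gr\"ohn
\cite[Theorem~1]{G} settled this in the negative by proving that a solution can vanish
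on any separated sequence of upper uniform density less than one. Prescribed zeros for
coefficients of faster growth are studied in \cite{CL,CS}.

Gr\"ohn's proof, the only one known to us, rests on two substantial results from the
theory of Bergman spaces. The first enlarges the given sequence to the zero set of a
function whose modulus is known, up to constants, at every point of $\D$
\cite[Theorem~5, p.~220]{DS}. The second is Seip's interpolation theorem
\cite[Theorem~1.2]{S}, which is applied to the enlarged sequence once its density has
been computed \cite[Lemma~19, p.~235]{DS}. The proof below needs none of these. Its
tools are the sub-mean value inequality and the standard theorems of a first course in
complex analysis, together with Wirtinger's inequality for the converse.

\section{Results}

For $a\in\D$ put $\varphi_a(z)=(a-z)/(1-\overline{a}z)$. The pseudo-hyperbolic metric
is $\varrho(z,a)=|\varphi_a(z)|$, and its discs are
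$\Delta(a,r)=\{z\in\D:\varrho(z,a)<r\}$. A sequence $\Lambda=\{z_n\}\subset\D$ is
separated if $\inf_{n\ne k}\varrho(z_n,z_k)>0$. Its upper uniform density is
\begin{equation*}
  D^+(\Lambda)=\limsup_{r\to1^-}\Big(\log\frac1{1-r}\Big)^{-1}
  \sup_{\zeta\in\D}\,\sum_n\big(r-\varrho(z_n,\zeta)\big)_+,
\end{equation*}
where $x_+=\max\{x,0\}$. This is the definition used in \cite{G}, since the sum equals
$\int_0^r\#(\Lambda\cap\Delta(\zeta,s))\,ds$.

\begin{theorem}\label{th:main}
Let $\Lambda\subset\D$ be separated with $D^+(\Lambda)<1$. Then $\Lambda$ is exactly
the zero-sequence of a non-trivial solution of \eqref{eq:de} for some
$A\in H^\infty_2$.

In the other direction, let $A\in H^\infty_2$, put $M=\nm{A}_{H^\infty_2}$, and let
$\Lambda=\{z_n\}$ be the zero-sequence of a non-trivial solution of \eqref{eq:de}. If
$M\le1$, then $\Lambda$ has at most one point. If $M>1$, then
\begin{equation}\label{eq:conv}
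  \varrho(z_n,z_k)\ge\tanh\frac{\pi}{\sqrt{M-1}}\quad(n\ne k),
  \qquad D^+(\Lambda)\le\frac{2}{\pi^2}\,(M-1).
\end{equation}
\end{theorem}

This contains both parts of \cite[Theorem~1]{G}. There the solution may have
zeros outside $\Lambda$, and the bound for $D^+(\Lambda)$ is $(2\pi+1)x/(1-x)^2$ with
\begin{equation*}
  x=\bigg(1-\frac{2\sqrt M}{M+1}\bigg)^{1/2}=\frac{\sqrt M-1}{\sqrt{M+1}}.
\end{equation*}
Since $0<1-x\le1-x^2\le2/\sqrt{M+1}$, that bound is larger than the one in
\eqref{eq:conv}:
\begin{equation*}
  \frac{(2\pi+1)\,x}{(1-x)^2}\ge\frac{2\pi+1}{4}\,(\sqrt M-1)\sqrt{M+1}
  \ge\frac{2\pi+1}{4\sqrt2}\,(M-1)>M-1.
\end{equation*}

The simplification comes from constructing $u=f'/f$ instead of $f$. The coefficient
$A=-u'-u^2$ is analytic at $z_n$ as soon as
\begin{equation}\label{eq:laurent}
  u(z)=\frac1{z-z_n}+O(|z-z_n|),\qquad z\to z_n.
\end{equation}
This is the classical requirement $f''(z_n)=0$; see \cite{HL} for the history of the
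subject. Written for $u$, it can be met one point at a time, by adding functions which
satisfy \eqref{eq:laurent} at one point of $\Lambda$ and vanish at all the others. We
never divide by $f$, so no function has to be bounded from below on the whole disc.
This is why $\Lambda$ need not be enlarged.

The summands come from the explicit formula in Lemma~\ref{lem:peak}, whose ingredients
are known. The exponential factor, and the identity used to estimate it, are adapted
from Luecking's canonical product \cite{L1}, \cite[Section~2]{L2}. A similar exponent
occurs in Jones's interpolation formula \cite{J}. Replacing point masses by their
averages over large discs is a device of Berndtsson and Ortega-Cerd\`a \cite{BO}. The
closest precedent for the lemma is Luecking's combination of such averages with
harmonic minorants, which he uses to solve a $\overline\partial$-equation
\cite{L3,L4}. Summing damped peak functions is also standard in interpolation theory;
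see \cite{SS}. For the converse we follow the method of \cite{N,Sch}, and the
separation constant in \eqref{eq:conv} is classical \cite{BS}. What we add is the
direct passage from these ingredients to a solution of \eqref{eq:de}.

The answer to the question in \cite{He} now requires no special lattice.

\begin{corollary}\label{cor:blaschke}
For some $A\in H^\infty_2$, equation \eqref{eq:de} has a non-trivial solution whose
zeros violate the Blaschke condition.
\end{corollary}

\section{Proofs of the results}

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\simeq Y$ if also
$Y\lesssim X$. Recall that $\varphi_a$ is its own inverse, that $\artanh\varrho$ is a
metric, and that
\begin{equation}\label{eq:id}
  1-|\varphi_a(z)|^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\overline az|^2},\qquad
  1-\overline a\varphi_a(z)=\frac{1-|a|^2}{1-\overline az}.
\end{equation}
For fixed $0<s<1$ we have, uniformly in $a,z\in\D$,
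\begin{equation}\label{eq:comp}
  1-|\zeta|^2\simeq1-|a|^2,\qquad |1-\overline\zeta z|\simeq|1-\overline az|,
  \qquad \zeta\in\Delta(a,s).
\end{equation}

Let $d\tau(\zeta)=\pi^{-1}(1-|\zeta|^2)^{-2}\,dm(\zeta)$, where $m$ is area measure.
This measure is conformally invariant, and $\tau(\Delta(a,s))=s^2/(1-s^2)$. Polar
coordinates with $t=|\zeta|^2$ give
\begin{align}
  \int_\D\frac{(1-|\zeta|^2)^{2+p}}{|1-\overline\zeta z|^2}\,d\tau(\zeta)
  &=\int_0^1\frac{(1-t)^p}{1-t|z|^2}\,dt,\qquad p\ge0,\label{eq:int1}\\
  \int_\D\Big(\log\frac1{|\zeta|^2}-(1-|\zeta|^2)\Big)\,d\tau(\zeta)
  &=\sum_{k=2}^\infty\int_0^1\frac{(1-t)^{k-2}}{k}\,dt=1,\label{eq:int2}
\end{align}
and the integrand in \eqref{eq:int2} is non-negative. We also set
\begin{equation*}
  L(r)=\int_\D(r-|\zeta|)_+\,d\tau(\zeta)=\int_0^r\frac{s^2\,ds}{1-s^2}
  =\frac12\log\frac{1+r}{1-r}-r.
\end{equation*}

Finally, let $\sigma$ be a probability measure on $\Delta(a,r)$ whose density with
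respect to $\tau$ is a bounded function of $\varrho(a,\zeta)$. Then
\begin{equation}\label{eq:mean}
  \log\varrho(z,a)\le\int\log\varrho(z,\zeta)\,d\sigma(\zeta),
  \quad\text{with equality if }z\notin\Delta(a,r).
\end{equation}
Indeed, by invariance we may take $a=0$. Then $\sigma$ is radial, and
$\log\varrho(z,\cdot)$ is subharmonic in $\D$ and harmonic off $z$.

Each part of Theorem~\ref{th:main} uses one lemma.

\begin{lemma}\label{lem:peak}
Let $0<r<1$ and $\beta>0$. Suppose that $Z\subset\D\setminus\{0\}$ has no accumulation
point in $\D$ and that
\begin{equation}\label{eq:dens}
  \sum_{a\in Z}\big(r-\varrho(a,\zeta)\big)_+\le2\beta L(r),\qquad\zeta\in\D.
\end{equation}
Then there is $G\in\mathcal H(\D)$ which vanishes on $Z$ and satisfies
\begin{equation*}
  |G(z)|\le(1-|z|^2)^{-\beta}\quad(z\in\D),\qquad
  |G(0)|\ge e^{-\beta}\prod_{a\in Z,\ |a|<r}|a|.
\end{equation*}
\end{lemma}

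\begin{proof}
By Montel's theorem it is enough to treat finite $Z$. For $a\in Z$ consider the
probability measure
$d\nu_a(\zeta)=L(r)^{-1}(r-\varrho(a,\zeta))_+\,d\tau(\zeta)$, and let
$\nu=\sum_{a\in Z}\nu_a$. Hypothesis \eqref{eq:dens} says that $\nu\le2\beta\tau$.
Define
\begin{equation*}
  G(z)=\exp\bigg(\frac12\int_\D(1-|\zeta|^2)\,
  \frac{1+\overline\zeta z}{1-\overline\zeta z}\,d\nu(\zeta)\bigg)
  \prod_{a\in Z}\varphi_a(z).
\end{equation*}
The real part of the fraction is $(1-|\zeta z|^2)/|1-\overline\zeta z|^2$, and
$1-|\zeta z|^2=(1-|z|^2)+|z|^2(1-|\zeta|^2)$. Hence, by \eqref{eq:id},
\begin{equation*}
\begin{split}
  \log|G(z)|^2={}&\sum_{a\in Z}\log\varrho(z,a)^2
  +\int_\D\big(1-\varrho(z,\zeta)^2\big)\,d\nu(\zeta)\\
  &+|z|^2\int_\D\frac{(1-|\zeta|^2)^2}{|1-\overline\zeta z|^2}\,d\nu(\zeta).
\end{split}
\end{equation*}
By \eqref{eq:mean} and the inequality $\log x+1-x\le0$, the first two terms have a
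non-positive sum. By $\nu\le2\beta\tau$ and \eqref{eq:int1} with $p=0$, the third is
at most $-2\beta\log(1-|z|^2)$. This proves the upper bound.

Now take $z=0$, so that the third term vanishes. The case of equality in
\eqref{eq:mean} gives
\begin{equation*}
  \sum_{|a|\ge r}\log|a|^2=\sum_{|a|\ge r}\int_\D\log|\zeta|^2\,d\nu_a(\zeta)
  \ge\int_\D\log|\zeta|^2\,d\nu(\zeta).
\end{equation*}
Therefore, by $\nu\le2\beta\tau$ and \eqref{eq:int2},
\begin{equation*}
  \log|G(0)|^2-\sum_{|a|<r}\log|a|^2
  \ge\int_\D\big(\log|\zeta|^2+1-|\zeta|^2\big)\,d\nu(\zeta)\ge-2\beta.\qedhere
\end{equation*}
\end{proof}

The second lemma is a packing estimate; compare \cite[Lemma~9, p.~190]{DS}.

\begin{lemma}\label{lem:pack}
Let $\ell>0$ and $\Lambda=\{z_n\}\subset\D$. If $\varrho(z_n,z_k)\ge\tanh\ell$
whenever $n\ne k$, then $D^+(\Lambda)\le2/\ell^2$.
\end{lemma}

\begin{proof}
The discs $\Delta_n=\Delta(z_n,\tanh(\ell/2))$ are pairwise disjoint, and
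$\tau(\Delta_n)=\sinh^2(\ell/2)\ge\ell^2/4$. At most one of them contains the origin.
For each of the others, the case of equality in \eqref{eq:mean} gives
\begin{equation*}
  1-|z_n|\le\log\frac1{|z_n|}
  \le\frac2{\ell^2}\int_{\Delta_n}\log\frac1{|\zeta|^2}\,d\tau(\zeta).
\end{equation*}
If $|z_n|<r$, then $\Delta_n\subset\Delta(0,R)$, where $\artanh R=\artanh r+\ell/2$.
Summing over these $n$ and using \eqref{eq:int2}, we get
\begin{equation*}
\begin{split}
  \sum_n(r-|z_n|)_+
  &\le1+\frac2{\ell^2}\bigg(1+\int_{\Delta(0,R)}(1-|\zeta|^2)\,d\tau(\zeta)\bigg)\\
  &=1+\frac2{\ell^2}\Big(1+\log\frac1{1-R^2}\Big)
  =\frac2{\ell^2}\log\frac1{1-r}+O(1),
\end{split}
\end{equation*}
where the error term depends only on $\ell$. The same estimate holds for
$\varphi_\zeta(\Lambda)$ for every $\zeta\in\D$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Lambda=\{z_n\}$ satisfy $\varrho(z_n,z_k)\ge\delta>0$ for $n\ne k$, and choose
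$\beta$ with $D^+(\Lambda)<\beta<1$. Since $2L(r)/\log\frac1{1-r}\to1$ as $r\to1^-$,
we can fix $r$ so that \eqref{eq:dens} holds with $\Lambda$ in place of $Z$. The
constants below depend only on $\delta$, $\beta$ and $r$.

\smallskip
\emph{The summands.}
By invariance, each set $Z_n=\varphi_{z_n}(\Lambda\setminus\{z_n\})$ satisfies
\eqref{eq:dens}. Let $G_n$ be the function given by Lemma~\ref{lem:peak}. By
separation, the points of $Z_n$ have modulus at least $\delta$, and the number of them
in $\Delta(0,r)$ is bounded independently of $n$. Thus $|G_n(0)|\gtrsim1$. Put
\begin{equation*}
  H_n(w)=(1-\overline z_nw)^3\,\frac{G_n(w)}{G_n(0)},\qquad
  P_n(w)=\big(1-H_n'(0)\,w\big)H_n(w).
\end{equation*}
Then $P_n(0)=1$, $P_n'(0)=0$, and $P_n$ vanishes on $Z_n$. Cauchy's estimate on
$|w|=1/2$ gives $|H_n'(0)|\lesssim1$, and so
\begin{equation}\label{eq:P}
  |P_n(w)|\lesssim|1-\overline z_nw|^3(1-|w|^2)^{-\beta},\qquad w\in\D.
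\end{equation}
Define
\begin{equation*}
  u_n(z)=\frac{P_n(\varphi_{z_n}(z))}{z-z_n},\qquad u=\sum_nu_n.
\end{equation*}
The function $u_n$ is analytic off $z_n$, has the expansion \eqref{eq:laurent} at
$z_n$, and vanishes at every other point of $\Lambda$.

\smallskip
\emph{Convergence.}
Fix $z\in\D$ and write $a_n=\varphi_z(z_n)$, so that $|a_n|=\varrho(z,z_n)$ and
$|z-z_n|=|a_n|\,|1-\overline z_nz|$. By \eqref{eq:P} and \eqref{eq:id},
\begin{equation*}
\begin{split}
  (1-|z|^2)\,\varrho(z,z_n)\,|u_n(z)|
  &\lesssim(1-|a_n|^2)^{1-\beta}\,\frac{(1-|z_n|^2)^2}{|1-\overline z_nz|^2}\\
  &=\frac{(1-|a_n|^2)^{3-\beta}}{|1-\overline a_nz|^2}.
\end{split}
\end{equation*}
The last step is \eqref{eq:id} applied to $z_n=\varphi_z(a_n)$. The discs
$\Delta(a_n,\delta/2)$ are pairwise disjoint, so \eqref{eq:comp} and \eqref{eq:int1}
yield
\begin{equation}\label{eq:sum}
\begin{split}
  (1-|z|^2)\sum_n\varrho(z,z_n)\,|u_n(z)|
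  &\lesssim\int_\D\frac{(1-|\zeta|^2)^{3-\beta}}{|1-\overline\zeta z|^2}\,d\tau(\zeta)\\
  &\le\int_0^1\frac{dt}{(1-t)^\beta}<\infty.
\end{split}
\end{equation}
This is the only place where $\beta<1$ is needed. By \eqref{eq:sum} and Vitali's
theorem, $\sum_nu_n$ converges locally uniformly in $\D\setminus\Lambda$, and
$\sum_{n\ne k}u_n$ converges uniformly near $z_k$. The latter sum vanishes at $z_k$.
Hence $u$ satisfies \eqref{eq:laurent} at every point of $\Lambda$, and
\begin{equation}\label{eq:u}
  (1-|z|^2)\,|u(z)|\lesssim\frac1{\varrho(z,\Lambda)},\qquad z\in\D\setminus\Lambda.
\end{equation}

\smallskip
\emph{The solution.}
All poles of $u$ are simple with residue one. So $f=\exp\int u$ is single-valued and
extends to an analytic function in $\D$ whose zero-sequence is exactly $\Lambda$. It
solves \eqref{eq:de} with $A=-u'-u^2$, and $A\in\mathcal H(\D)$ because the singular
terms of $u'$ and $u^2$ cancel by \eqref{eq:laurent}. If
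$\varrho(z,\Lambda)\ge\delta/2$, then \eqref{eq:u} and Cauchy's estimate in
$\Delta(z,\delta/4)$ give $(1-|z|^2)^2|A(z)|\lesssim1$. In particular this holds on
the boundary of each disc $\Delta(z_n,\delta/2)$, and hence inside it by the maximum
principle and \eqref{eq:comp}. Thus $A\in H^\infty_2$, and the first part is proved.

\smallskip
\emph{The converse.}
Let $a\ne b$ be zeros of a non-trivial solution $f$. Write
$\varphi_a(b)=\xi\tanh\ell$ with $|\xi|=1$ and $\ell>0$. For $0\le t\le\ell$ put
\begin{equation*}
  \gamma(t)=\varphi_a(\xi\tanh t),\quad q(t)=\cosh t-\overline a\xi\sinh t,
  \quad y(t)=q(t)f(\gamma(t)).
\end{equation*}
Then $y(0)=y(\ell)=0$ and $y\not\equiv0$. Direct computation gives $q''=q$,
$q^2\gamma'=-\xi(1-|a|^2)$ and $|\gamma'|=1-|\gamma|^2$. The second relation implies
$2q'\gamma'+q\gamma''=0$, so that
\begin{equation*}
  y''=\big(1-A(\gamma)(\gamma')^2\big)\,y,\qquad |A(\gamma)(\gamma')^2|\le M.
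\end{equation*}
Wirtinger's inequality for functions vanishing at both endpoints, followed by an
integration by parts, gives
\begin{equation*}
  \frac{\pi^2}{\ell^2}\int_0^\ell|y|^2\,dt\le\int_0^\ell|y'|^2\,dt
  =-\re\int_0^\ell y''\overline y\,dt\le(M-1)\int_0^\ell|y|^2\,dt.
\end{equation*}
So two distinct zeros can exist only if $M>1$, and then $\ell\ge\pi/\sqrt{M-1}$. As
$\varrho(a,b)=\tanh\ell$, this is the first inequality in \eqref{eq:conv}. The second
follows from Lemma~\ref{lem:pack}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blaschke}]
Let $\Lambda=\{z_n\}$ be maximal subject to $\varrho(z_n,z_k)\ge\tanh2$ for $n\ne k$.
Lemma~\ref{lem:pack} gives $D^+(\Lambda)\le1/2$, so Theorem~\ref{th:main} applies. By
maximality the discs $\Delta(z_n,\tanh2)$ cover $\D$. Hence, by \eqref{eq:comp},
\begin{equation*}
  \sum_n(1-|z_n|^2)\gtrsim\int_\D(1-|\zeta|^2)\,d\tau(\zeta)=\infty.\qedhere
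\end{equation*}
\end{proof}

\end{document}
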